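\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\en}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\boM}{\mathcal{M}}
\newcommand{\boL}{\mathcal{L}}
\newcommand{\boO}{\mathcal{O}}
\newcommand{\su}{\mathrm{SU}(2)}
\newcommand{\so}{\mathrm{SO}(3)}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\dd}{\mathrm{d}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem*{thm*}{Theorem}

\title{A short proof of March\'e's theorem\\ on the skein algebra at $\sqrt{-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
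March\'e showed that the Kauffman skein algebra of a closed surface at $A=-i$ acts faithfully, by parallel transport along twist flows, on sections of the prequantum bundle over the $\su$-moduli space. We give a direct proof. The Heisenberg operators come from one explicit formula, and each Kauffman relation becomes the identity $\tr X\tr Y=\tr XY+\tr XY^{-1}$. No state sum, ribbon graph or extension of the $\so$ gauge group is needed.
\end{abstract}

\section{Introduction}

At $A=-1$, the Kauffman relations are trace identities for $2\times 2$ matrices (see \cite{bull,ps}). The purpose of this article is to show that the same identities account for the geometric model which March\'e found in \cite{ma} at $A=-i$. We first recall the objects involved.

Let $\Sigma$ be a closed, connected, oriented surface. We assume that its genus is positive, as there is nothing to prove for the sphere. The skein algebra $K(\Sigma,A)$ is spanned over $\C$ by the isotopy classes of banded links in $\Sigma\times[0,1]$, drawn as diagrams on $\Sigma$, subject to the relations
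\begin{equation}\label{kauffman}
D=A^{\epsilon}D_0+A^{-\epsilon}D_\infty,\qquad D\sqcup\bigcirc=(-A^2-A^{-2})D.
\end{equation}
To read the first one, orient $D$ in any way and choose a crossing. Then $\epsilon=\pm1$ is the intersection number of the upper strand with the lower one, $D_0$ is the oriented smoothing and $D_\infty$ is the other smoothing. The product $DE$ is obtained by laying $E$ on top of $D$ (see Remark \ref{order} for the other convention). Resolving all crossings shows that $K(\Sigma,A)$ is spanned by {\it multicurves}, that is, diagrams with no crossing and no contractible component. From now on $A=-i$.

Let $\boM=\Hom(\pi_1\Sigma,\su)/\su$ and let $\boL\to\boM$ be the prequantum line bundle. A family $D$ of closed curves $D_1,\dots,D_n$ has a trace function $T_D(\rho)=\prod_j\tr\rho(D_j)$, which we also view as a multiplication operator on $L^2(\boM,\boL)$. For a non-contractible simple curve $\gamma$, write $T_\gamma=2\cos(\pi F_\gamma)$ with $F_\gamma\in[0,1]$. Let $\Phi^\tau_\gamma$ be the Hamiltonian flow of $F_\gamma$, defined where $0<F_\gamma<1$ and lifted to $\boL$ by parallel transport. For a section $\psi$, put
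$$\boO_\gamma\psi=\Phi_\gamma^{1/2}\circ\psi\circ\Phi_\gamma^{-1/2}+\Phi_\gamma^{-1/2}\circ\psi\circ\Phi_\gamma^{1/2}.$$

\begin{thm*}[March\'e]
The assignment $\gamma\mapsto\boO_\gamma$ extends to an injective morphism of algebras $K(\Sigma,-i)\to\en L^2(\boM,\boL)$.
\end{thm*}

We will construct unitary operators $U_x$, for $x\in H_1(\Sigma,\Z)$, such that
\begin{equation}\label{rules}
U_xU_y=A^{x\cdot y}U_{x+y},\qquad U_{2x}=1,\qquad U_xT_D=(-1)^{x\cdot[D]}T_DU_x,
\end{equation}
where $[D]$ is the homology class of $D$ for some orientation. The morphism is then given on every diagram by $D\mapsto A^{w(D)}T_DU_{[D]}$, where $w$ is the writhe.

The proof in \cite{ma} has two main steps. The first identifies $K(\Sigma,-i)$ with a twisted form of $K(\Sigma,-1)$, by comparing two state sums through a parity lemma on non-orientable ribbon graphs. The second produces the Heisenberg group of \cite{bhmv,am} from a central extension of the $\so$ gauge group, which requires a Wess--Zumino--Witten functional for $\so$ and a product formula proved on four-sheeted coverings. Both steps are replaced here. The article is organized as follows.

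\begin{itemize}
\item[-] Section \ref{torus} shows the mechanism on one product of curves in the torus.
\item[-] Section \ref{skein} checks the Kauffman relations one crossing at a time. All the signs come from the fact that $A^{w(D)}U_{[D]}$ does not depend on the orientation of $D$.
\item[-] Section \ref{geometry} constructs $U_x$ and proves that $\boO_\gamma=T_\gamma U_{[\gamma]}$. The formula for $U_x$ preserves the connection, and for this reason it descends to $\boL$ without any cocycle computation.
\item[-] Section \ref{injectivity} reduces injectivity to the linear independence of the trace functions of multicurves. This fact about $A=-1$ is taken as known in \cite{ma}. We include a proof so that nothing is left out; a reader who grants it can skip Section \ref{independence}.
\end{itemize}

Several ingredients come from earlier work. The formula on diagrams is the operator form of one given by Frohman, Kania-Bartoszynska and L\^e \cite[Theorem 5.4]{fkl}, who derive it from March\'e's state sum and parity lemma. Renormalizing links by roots of unity to compare skein modules goes back to Barrett \cite{barrett} and Sikora \cite{si}, and Detcherry \cite[Proposition 5.2]{de} makes a crossing-by-crossing check for links in $S^3$, where no Heisenberg operator occurs. Circle-valued gauge transformations appear in \cite{ma} as particular elements of the extended gauge group, and Section \ref{flows} is a condensed form of the computations of \cite{goldman2,jw,ma}. The result and the method of Section \ref{independence} are due to Charles and March\'e \cite{cm}.

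\section{An example on the torus}\label{torus}

On any surface, the first two rules of \eqref{rules} give
\begin{equation}\label{even}
U_{x+2y}=(-1)^{x\cdot y}U_x,\qquad\text{and in particular}\quad U_{-x}=U_x.
\end{equation}
Take for $\Sigma$ a torus with simple curves $m,l$ meeting once, $m\cdot l=1$, and denote by $(p,q)$ the simple curve in a primitive class $pm+ql$. By \eqref{kauffman}, one has $(1,0)(0,1)=i(1,1)-i(1,-1)$. Granting \eqref{rules} and $\boO_\gamma=T_\gamma U_{[\gamma]}$, we find on the other side
$$\boO_m\boO_l=iT_mT_lU_{m+l}=i(T_{m+l}+T_{m-l})U_{m+l}=i\boO_{m+l}-i\boO_{m-l}.$$
The trace identity produces the two smoothings, and \eqref{even} produces their relative sign.

\begin{rem}\label{order}
Our order of stacking is the one which matches the torus formulas of \cite[Section 2]{ma}. If the first factor is put on top, $\boL$ should be replaced by its complex conjugate. The exponent of $A$ in \eqref{rules} and the term $x\cdot y$ in \eqref{writhe} below then both change sign, and the proof is the same.
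\end{rem}

\section{The Kauffman relations at $\sqrt{-1}$}\label{skein}

In this section, $U_x$ is any family of operators on $L^2(\boM,\boL)$ satisfying \eqref{rules}.

\begin{defn}
For an oriented diagram $D$, let $w(D)$ be the sum of the signs of its crossings. We set $P(D)=A^{w(D)}U_{[D]}$ and $\boO(D)=T_DP(D)$.
\end{defn}

\begin{prop}\label{morphism}
The map $\boO$ induces an algebra morphism $K(\Sigma,-i)\to\en L^2(\boM,\boL)$.
\end{prop}

We need one observation.

\begin{lem}\label{orientation}
The operator $P(D)$ does not depend on the orientation of $D$.
\end{lem}
\begin{proof}
Reverse a component $C$ which crosses the other components $k$ times. These $k$ crossings change sign, so $A^{w(D)}$ is multiplied by $(-1)^k$. The class $[D]$ becomes $[D]-2[C]$, so by \eqref{even} the operator $U_{[D]}$ is multiplied by $(-1)^{[D]\cdot[C]}=(-1)^k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{morphism}]
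The framed Reidemeister moves preserve the writhe and the free homotopy classes of the components, so $\boO(D)$ is an invariant of banded links. Adding a trivial circle multiplies it by $\tr 1=2=-A^2-A^{-2}$.

Consider a crossing of sign $\epsilon$. The oriented smoothing keeps the homology class and the signs of the other crossings, hence $P(D)=A^\epsilon P(D_0)$. Cut at the crossing the component or components passing through it. We get two oriented loops based there; let $X,Y$ be their images under $\rho$. There are two cases.
\begin{itemize}
\item[-] {\it The strands lie on different components.} Reversing one of them changes $\epsilon$ to $-\epsilon$ and makes $D_\infty$ the oriented smoothing. By the lemma, $P(D)=A^{-\epsilon}P(D_\infty)$. So the first relation of \eqref{kauffman} follows from $T_D=T_{D_0}+T_{D_\infty}$, that is, from
$$\tr X\tr Y=\tr XY+\tr XY^{-1}.$$
\item[-] {\it The strands lie on the same component.} The two loops are now components of $D_0$. Reverse the second one. The result agrees, outside a small disc around the crossing, with an orientation of $D_\infty$, so these two oriented diagrams have the same writhe and homology class. By the lemma, $P(D_\infty)=P(D_0)$, whence $A^{-\epsilon}P(D_\infty)=-P(D)$. The relation follows from $T_D=T_{D_0}-T_{D_\infty}$, that is, from
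$$\tr XY=\tr X\tr Y-\tr XY^{-1}.$$
\end{itemize}
Thus $\boO$ is defined on $K(\Sigma,-i)$, and $\boO(\emptyset)=1$. Finally, if $D$ and $E$ have classes $x$ and $y$, then
\begin{equation}\label{writhe}
w(DE)=w(D)+w(E)-x\cdot y,
\end{equation}
while $T_DU_x\,T_EU_y=(-A)^{x\cdot y}T_{DE}U_{x+y}$ by \eqref{rules}. As $-A=A^{-1}$, we get $\boO(D)\boO(E)=\boO(DE)$.
\end{proof}

\section{The geometric operators}\label{geometry}

\subsection{The moduli space and its line bundle}\label{setting}

We recall the definitions, normalized as in \cite{ma}. View $\su$ as the unit quaternions, with $\bi=\diag(i,-i)$. On $\mathfrak{su}(2)$ put $\langle\xi,\eta\rangle=-\frac1{4\pi^2}\tr\xi\eta$, so that $\langle\bi,\bi\rangle=\frac1{2\pi^2}$, and on $\mathfrak{su}(2)$-valued 1-forms put $\omega(a,b)=\int_\Sigma\langle a\wedge b\rangle$. The gauge group $\Gamma=C^\infty(\Sigma,\su)$ is connected, because $\su$ is 2-connected. It acts on the set $\Omega$ of flat connections by $a^g=g^{-1}ag+g^{-1}\dd g$. Holonomies are solutions of $\dot h=ha$, and they identify $\Omega/\Gamma$ with $\boM$.

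The smooth part of $\boM$ is a dense, connected, real analytic manifold on which $\omega$ is symplectic (see \cite{ns,ab,goldman1}). We use its Liouville measure. By analyticity, a linear combination of trace functions is either identically zero or non-zero almost everywhere.

The bundle $\boL$ is the quotient of $\Omega\times\C$ by the action
\begin{equation}\label{action}
(a,z)^g=\big(a^g,\ e^{i\pi\omega(g^{-1}ag,\,g^{-1}\dd g)-2i\pi W(g)}z\big),
\end{equation}
see \cite{rsw,freed}. Here $W(g)=\int_B\tilde g^*\chi\in\R/\Z$, where $\tilde g$ is any extension of $g$ to an oriented 3-manifold $B$ with boundary $\Sigma$, and $\chi$ is the Cartan 3-form of integral 1. The connection is defined by calling a path $(a_t,z_t)$ horizontal when
\begin{equation}\label{horizontal}
\dot z=-i\pi\,\omega(a,\dot a)\,z.
\end{equation}
It passes to $\boL$ because it is $\Gamma$-invariant and all paths $t\mapsto(a,z)^{k_t}$, $k_t\in\Gamma$, are horizontal. (For $k_t=e^{t\xi}$ and $t=0$, this condition reads $\int_\Sigma\langle\dd a+\frac12[a\wedge a],\xi\rangle=0$.) Since $\Gamma$ is connected, the quotient can therefore be described in terms of the connection:
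\begin{itemize}
\item[$(*)$] {\it Two points of $\Omega\times\C$ have the same image in $\boL$ if and only if they are joined by a horizontal lift of a path of the form $t\mapsto a^{k_t}$.}
\end{itemize}

\subsection{The Heisenberg operators}

Given $x\in H_1(\Sigma,\Z)$, choose a smooth $f:\Sigma\to\R/\Z$ with $\dd f$ Poincar\'e dual to $x$. The map $g_f=\exp(\pi f\bi)$ is only defined up to sign, but this is enough to set
$$v_f=g_f^{-1}\dd g_f=\pi\bi\,\dd f,\qquad a^f=g_f^{-1}ag_f+v_f,\qquad R_f(a,z)=\big(a^f,e^{i\pi\omega(a,v_f)}z\big).$$

\begin{prop}\label{heisenberg}
The map $R_f$ induces a unitary automorphism of $\boL$ which depends only on $x$ and covers a symplectomorphism $r_f$ of $\boM$. The unitary operators $U_x\psi=R_f\circ\psi\circ r_f^{-1}$ satisfy \eqref{rules}.
\end{prop}
\begin{proof}
Conjugation by $g_f$ preserves $\omega$ and fixes all forms with values in $\R\bi$. So $a\mapsto a^f$ is symplectic, and along any path one has
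$$\omega\big(a^f,\tfrac{\dd}{\dd t}a^f\big)=\omega(a,\dot a)-\omega(\dot a,v_f).$$
Hence $R_f$ preserves \eqref{horizontal}. Moreover, for $k\in\Gamma$ we have $(a^k)^f=(a^f)^{k'}$ with $k'=g_f^{-1}kg_f\in\Gamma$. By $(*)$, the map $R_f$ descends to $\boL$.

If $\dd h$ is dual to $y$, then $\omega(a^h,v_f)=\omega(a,v_f)+\frac12\int_\Sigma\dd h\wedge\dd f=\omega(a,v_f)-\frac12x\cdot y$. This gives
\begin{equation}\label{product}
R_fR_h=(-i)^{x\cdot y}R_{f+h}.
\end{equation}

Suppose that $x$ is divisible by 2. Then $f$ lifts to $\R/2\Z$, so $g_f$ is an element of $\Gamma$. Its values lie in the unit sphere of $\R\oplus\R\bi\oplus\R\bj$ minus the point $\bj$, which is an open disc. We may choose $\tilde g_f$ with values in this disc, where the 3-form $\chi$ restricts to zero. So $W(g_f)=0$, and $R_f$ is the action \eqref{action} of $g_f$: it induces the identity of $\boL$. Together with \eqref{product}, this shows that the map induced by any $R_f$ is invertible and depends only on the class of $\dd f$, and it proves the first two rules.

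Finally, following $g_f$ around a loop $\delta$ multiplies it by $(-1)^{x\cdot[\delta]}$. Hence $T_\delta\circ r_f=(-1)^{x\cdot[\delta]}T_\delta$, which is the third rule.
\end{proof}

\subsection{Parallel transport along twist flows}\label{flows}

Let $N=\R/\Z\times[0,1]$ be an annulus in $\Sigma$, with positively oriented coordinates $(t,s)$. A flat connection whose holonomy around $N$ has trace $2\cos\phi$ is gauge equivalent to one which equals $\phi\bi\,\dd t$ on $N$. Indeed, flat connections on $N$ are classified by the conjugacy class of their holonomy, and every map $N\to\su$ extends to $\Sigma$. We write $f_N:\Sigma\to\R/\Z$ for a smooth function which vanishes outside $N$ and which, on $N$, depends only on $s$ and increases from 0 to 1.

\begin{prop}\label{transport}
For every non-contractible simple curve $\gamma$, one has $\boO_\gamma=T_\gamma U_{[\gamma]}$.
\end{prop}
\begin{proof}
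Let $N$ be an annulus with core $\gamma$ and $f=f_N$, so that $\dd f$ is dual to $\pm[\gamma]$. Represent a point where $F=F_\gamma\in\,]0,1[$ by a connection $a$ equal to $\pi F\bi\,\dd t$ on $N$.

The flow of $F_\gamma$ through this point is Goldman's twist flow $a_\tau=a+2\tau v_f$. To check this, let $b$ be tangent to $\Omega$ at $a_\tau$, and let $\beta\bi$ be its component along $\bi$. The equation $\dd b+[a_\tau\wedge b]=0$ shows that $\beta$ is closed on $N$. The derivative of $T_\gamma$ along $b$ is $\tr(e^{\pi F\bi}\int_\gamma b)=-2\sin(\pi F)\int_\gamma\beta$. Therefore, as required,
$$\dd F_\gamma(b)=\frac1\pi\int_\gamma\beta=\frac1\pi\int_N\beta\wedge\dd f=\omega(b,2v_f).$$

Now $\omega(a_\tau,v_f)=F/2$, and $g_f$ commutes with $a$ everywhere. By \eqref{horizontal} and the definition of $R_f$,
$$\Phi_\gamma^{\pm1/2}(a,z)=(a\pm v_f,\,e^{\mp i\pi F/2}z),\qquad R_{\pm f}(a,z)=(a\pm v_f,\,e^{\pm i\pi F/2}z).$$
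So $\Phi_\gamma^{\pm1/2}=e^{\mp i\pi F_\gamma}R_{\pm f}$ on $\boL$. Since $U_{-x}=U_x$, we conclude that
\[\boO_\gamma=(e^{-i\pi F_\gamma}+e^{i\pi F_\gamma})U_{[\gamma]}=T_\gamma U_{[\gamma]}.\qedhere\]
\end{proof}

By Propositions \ref{morphism}, \ref{heisenberg} and \ref{transport}, the map $\boO$ is an algebra morphism sending $\gamma$ to $\boO_\gamma$.

\section{Injectivity}\label{injectivity}

\subsection{Reduction to trace functions}

Suppose that $\sum c_\gamma\boO(\gamma)=0$, the sum running over finitely many non-isotopic multicurves. Compose on the right with $T_\delta$, for a closed curve $\delta$, and move $T_\delta$ to the left using \eqref{rules}. This function equals 2 at the trivial representation, so it is non-zero almost everywhere and can be cancelled:
$$\sum(-1)^{[\gamma]\cdot[\delta]}c_\gamma\boO(\gamma)=0.$$
As $\delta$ varies, these signs run over all characters of $H_1(\Sigma,\Z/2)$. Hence, for each $x$, the terms with $[\gamma]\equiv x$ modulo 2 already add up to zero. For these terms $U_{[\gamma]}=\pm U_x$ by \eqref{even}, so that $\sum_{[\gamma]\equiv x}\pm c_\gamma T_\gamma=0$. All the $c_\gamma$ vanish by the following proposition, and the theorem is proved.

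\subsection{Independence of the trace functions}\label{independence}

\begin{prop}[see \cite{cm}]
The functions $T_\gamma$ on $\boM$, where $\gamma$ runs over the isotopy classes of multicurves, are linearly independent.
\end{prop}
\begin{proof}
On the torus, $n$ copies of $(p,q)$ give the function $(2\cos(p\alpha+q\beta))^n$ at the representation $m\mapsto e^{\alpha\bi}$, $l\mapsto e^{\beta\bi}$. Its frequencies of largest norm are $\pm(np,nq)$. They determine the multicurve, and independence follows.

In higher genus, take disjoint annuli $N_j$ cutting $\Sigma$ into pairs of pants. By the existence part of Dehn's classification \cite{flp}, every multicurve is isotopic to a multicurve $\gamma(n,k)$ of the following form, with $n_j\ge0$ and $k_j\in\Z$. In the pants, it is a system of essential simple arcs depending only on $n=(n_j)$. If $n_j>0$, it meets $N_j$ in the $n_j$ segments $s\mapsto((r+k_js)/n_j,s)$, $r\in\Z/n_j$. If $n_j=0$, it meets $N_j$ in $k_j\ge0$ copies of the core. Fix one such form in each isotopy class.

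For any angles $\phi_j$ close to $\pi/2$, there is a flat connection $a$ which equals $\phi_j\bi\,\dd t$ on $N_j$ and has non-abelian holonomy on every pair of pants. Indeed, on pants with boundary angles $\phi_1,\phi_2,\phi_3$, take the holonomies $e^{\phi_1\bi}$ and $e^{\phi_2(\bi\cos u+\bj\sin u)}$, where $u\in\,]0,\pi[$ solves $\cos\phi_3=\cos\phi_1\cos\phi_2-\sin\phi_1\sin\phi_2\cos u$. Then glue, and normalize as in Section \ref{flows}.

We evaluate $T_{\gamma(n,k)}$ on the flat connections $a+\sum\theta_j\bi\,\dd f_{N_j}$. Index rows and columns by $+,-$ and put $p_+=\diag(1,0)$, $p_-=\diag(0,1)$. A segment in $N_j$, followed in the direction of increasing $\pm s$, has holonomy
$$e^{i(\theta_j+k_j\phi_j/n_j)}p_\pm+e^{-i(\theta_j+k_j\phi_j/n_j)}p_\mp.$$
So $T_{\gamma(n,k)}$ is a trigonometric polynomial of degree at most $n_j$ in $\theta_j$, and the coefficient of $e^{i\sum n_j\theta_j}$ is found by keeping the first term on every segment. The projections $p_\pm$ then split the traces into products of matrix entries. Namely, label the boundary circles $s=1$ by $+$ and $s=0$ by $-$. An arc with holonomy $h$, running from a circle labelled $\sigma$ to one labelled $\sigma'$, contributes the entry $h_{\sigma,-\sigma'}$. Reversing the arc changes this at most by a sign, since $(h^{-1})_{\sigma',-\sigma}=-\sigma\sigma'h_{\sigma,-\sigma'}$. The coefficient is therefore
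\begin{equation}\label{top}
\pm\,C_n(a)\prod_{n_j>0}e^{ik_j\phi_j}\prod_{n_j=0}(2\cos\phi_j)^{k_j},
\end{equation}
where the sign is independent of $a$, and $C_n(a)$ is the product of the entries for fixed orientations of the arcs, which is independent of $k$.

None of these entries vanishes. To see this, note that a pair of pants deformation retracts onto the union of an essential simple arc and the circles it meets, and that $a$ is diagonal along these circles. If the arc joins two circles and its entry is zero, then $h$ is diagonal or antidiagonal, so both boundary loops have diagonal holonomy when based at the origin of the arc. If the arc returns to its circle and its entry $h_{\sigma,-\sigma}$ is zero, then $h$ is diagonal. In both cases the pants would have abelian holonomy.

Suppose now that $\sum c_{n,k}T_{\gamma(n,k)}=0$ is a non-trivial relation, and choose $n$ with $\sum n_j$ maximal among the non-zero terms. Only the terms with this $n$ contribute to the coefficient of $e^{i\sum n_j\theta_j}$. Dividing \eqref{top} by $C_n(a)$, we obtain
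$$\sum_k\pm\,c_{n,k}\prod_{n_j>0}e^{ik_j\phi_j}\prod_{n_j=0}(2\cos\phi_j)^{k_j}=0$$
for all $(\phi_j)$ in an open set. These functions of $(\phi_j)$ are linearly independent, a contradiction.
\end{proof}

\end{document}
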